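\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}

\title{Zeroth-order Non-convex Optimization\\ without Dimension Dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yue, Yang, Fang and Lin proposed to measure the cost of zeroth-order optimization by the effective dimension $\ED_\alpha=\sup_x\sum_i\sigma_i^\alpha(\nabla^2f(x))$ instead of the ambient dimension $d$. For non-convex objectives with Lipschitz Hessians, their bound $\tO(\ED_{1/2}\epsilon^{-7/4}+d\epsilon^{-3/2})$ is still linear in $d$. We remove $d$ entirely and determine the optimal complexity. For every $\alpha\in[1/2,1]$, the number of function values that a randomized algorithm needs to find an approximate second-order stationary point in high dimension is
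\[
\tilde\Theta\big(\ED_\alpha\,H^{(1-\alpha)/2}\,\Delta\,\epsilon^{-(3+\alpha)/2}\big),
\]
where $H$ is the Lipschitz constant of the Hessian and $\Delta$ is the initial gap. The upper bound does not involve $d$ even logarithmically, and the eigenvectors of the Hessian may change from point to point. It rests on a structural theorem: under a pointwise spectral bound, the Taylor model of $f$ is almost as accurate along a Gaussian step as if the ambient dimension were the effective one. The lower bound holds for all randomized algorithms with exact real function values, and already for first-order stationarity.
\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}f(x),
\end{equation}
where $f$ is smooth and non-convex, and the algorithm can only ask for values of $f$.

The classical bounds for \eqref{eq:problem} are $d$ times their first-order counterparts \cite{NS}. Yet zeroth-order methods can fine-tune models with billions of parameters \cite{MeZO}. Yue et al.\ \cite{YYFL} proposed that the decay of the Hessian spectrum accounts for such successes, so that the right measure of dimension is $\ED_\alpha$. For an objective with an $H$-Lipschitz Hessian, they bound the cost of finding a second-order stationary point by
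\begin{equation}\label{eq:old}
\tO\big(\ED_{1/2}H^{1/4}\Delta\epsilon^{-7/4}+dH^{1/2}\Delta\epsilon^{-3/2}\big).
\end{equation}
The second term is the price of a full finite-difference gradient at each step of cubic regularization. In high dimension it dominates the first. Two questions follow. Can $\ED_\alpha$ replace $d$ altogether? If so, what is the best possible rate?

There is a concrete obstacle. A method that probes $n\ll d$ directions takes a step about $\sqrt{d/n}$ times longer than its useful component. Accelerated non-convex methods need the quadratic Taylor model to remain valid along the step. The usual error bound is cubic in the step length, so it loses a factor $(d/n)^{3/2}$. Moreover, $\ED_\alpha$ constrains only the eigenvalues at each point, and it does not provide a fixed subspace that carries the curvature.

In Section~\ref{sec:ed} we show that this loss does not occur for random steps. Section~\ref{sec:quad} gives an accelerated solver for the resulting quadratic models. Section~\ref{sec:main} combines the two and states a matching lower bound. Table~\ref{tab} compares the results. Our contributions are as follows.

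\begin{itemize}
\item[(a)] We prove a Taylor estimate along Gaussian directions that depends on the effective dimension and not on $d$ (Theorem~\ref{thm:taylor}).
\item[(b)] We find second-order stationary points with a number of function values independent of $d$ (Theorem~\ref{thm:upper}). At $\alpha=1/2$ this deletes the second term of \eqref{eq:old}.
\item[(c)] We show that this complexity is optimal up to logarithms, jointly in $\ED_\alpha$, $H$, $\Delta$ and $\epsilon$, for every $\alpha\in[1/2,1]$ (Theorem~\ref{thm:lower} and Corollary~\ref{cor}).
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Reference & Stationarity & Function values\\
\midrule
Zhang and Gu \cite{ZG} & second-order & $\tO(d\epsilon^{-7/4})$\\
Yue et al.\ \cite{YYFL} & second-order & $\tO(\ED_{1/2}\epsilon^{-7/4}+d\epsilon^{-3/2})$\\
Akiyama \cite{Aki} & first-order & $\cO(\ED_1\epsilon^{-2})$\\
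Theorem~\ref{thm:upper}, $\alpha\in[1/2,1]$ & second-order & $\tO(\ED_\alpha\epsilon^{-(3+\alpha)/2})$\\
Theorem~\ref{thm:lower} & first-order & $\tilde\Omega(\ED_\alpha\epsilon^{-(3+\alpha)/2})$\\
\bottomrule
\end{tabular}
\caption{Complexities with $\Delta$ and the smoothness constants held fixed. The bound in \cite{Aki} does not require a Lipschitz Hessian.}\label{tab}
\end{table}

\section{Related Works}
\subsection{Zeroth-order Optimization}
With a Lipschitz Hessian, gradient methods reach second-order stationary points in $\tO(\epsilon^{-7/4})$ steps \cite{JNJ}, and zeroth-order versions pay an extra factor $d$ \cite{ZG}. The analyses in \cite{MeZO,DPZ} avoid this factor for unaccelerated methods by assuming that one matrix of small trace dominates all Hessians in a region. Akiyama \cite{Aki} needs only a pointwise bound on $\ED_1$, and obtains the rate $\epsilon^{-2}$ for first-order stationarity. His result and \eqref{eq:old} are the closest earlier upper bounds.

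For lower bounds, Peng, Tang and Jia \cite{PTJ} show that deterministic methods pay a factor $d$ even under a small curvature trace. They also combine their results with a lower bound of Xia and Yuan to obtain matching exact-value bounds in a window of parameters. Here we need a hard instance with small $\ED_\alpha$ for $\alpha<1$. We obtain it by fitting a chain of stages into a space whose dimension can be far smaller than the number of stages. The idea of revealing hidden directions one at a time follows Carmon et al.\ \cite{CDHS}. Hidden descent paths in low dimension go back to \cite{Vav,BM}.

\subsection{Related Techniques}
\subsubsection{Random Subspaces and Matrix Concentration}
Cubic regularization \cite{NP} has been run in random subspaces, notably for functions of low rank \cite{CST}. The usual analysis controls the model error through the norm of the sketching matrix, which is about $\sqrt{d/n}$. Theorem~\ref{thm:taylor} replaces that estimate. Its proof uses the trace-moment argument behind the noncommutative Khintchine and matrix Poincar\'e inequalities; see \cite{HT}.

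\subsubsection{Solvers for Quadratic Models}
We evaluate the Taylor model by finite differences, as in \cite{YYFL}, and detect negative curvature by shifted inverse iteration, as in \cite{AAB}. Our linear solver uses momentum of fractional order, an idea we take from Yarotsky's work on stochastic gradient descent \cite{Yar}.

\section{Preliminary}
\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_*$ for the trace norm, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. For a random vector, $\Var X=\E\|X-\E X\|^2$. The letters $c,C$ denote positive universal constants. The second-order Taylor polynomial of $f$ at $x$ is $f_x$. The logarithmic factors hidden by $\tO$ in our results never involve $d$.

We use three standard facts \cite{Led,DS}. Let $z\sim\mathcal N(0,tI)$, and let $G\in\R^{d\times n}$ have independent $\mathcal N(0,1/n)$ entries.
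\begin{itemize}
\item[(G1)] $\Var\phi(z)\le t\,\E\|\nabla\phi(z)\|_F^2$ for a $C^1$ map $\phi$.
\item[(G2)] If $\Pr(z\in\Omega)\ge1/2$, then $\Pr(\operatorname{dist}(z,\Omega)>s)\le e^{-s^2/(2t)}$.
\item[(G3)] For a fixed subspace $V$ of dimension at most $n$, with probability at least $1-2e^{-n/32}$, every unit $w\in V$ has $|\|G^\top w\|-1|\le\sqrt{\dim V/n}+1/4$. For a fixed matrix $M$, with probability at least $1-e^{-n/32}$, we have $\|MG\|\le\|M\|_F/\sqrt n+\frac54\|M\|$.
\end{itemize}

\subsection{Assumptions and Definitions}
An algorithm may query any point, adaptively and at random, and it receives the exact real value of $f$. Only queries are counted.

\begin{assumption}\label{ass}
$f\in C^2(\R^d)$, $\|\nabla^2f(x)-\nabla^2f(y)\|\le H\|x-y\|$ for all $x,y$, and $f(0)-\inf f\le\Delta$.
\end{assumption}

\begin{definition}
A point $x$ is an $(\epsilon,\sqrt{H\epsilon})$-second-order stationary point (SSP) if $\|\nabla f(x)\|\le\epsilon$ and $\nabla^2f(x)\succeq-\sqrt{H\epsilon}\,I$.
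\end{definition}

Throughout, we set
\[
\mu=\sqrt{H\epsilon},\qquad N=\max\{1,\ \Delta H^{1/2}\epsilon^{-3/2}\}.
\]
Replacing $f$ by $y\mapsto H^{1/2}\epsilon^{-3/2}f(\sqrt{\epsilon/H}\,y)$ divides gradients by $\epsilon$ and Hessians by $\mu$. In these \emph{normalized units}, $H=\epsilon=\mu=1$ and the initial gap is at most $N$.

\section{Effective Dimension}\label{sec:ed}
For a symmetric matrix $A$ and $\lambda>0$, let $\nu_\lambda(A)=\sum_i\min\{\sigma_i(A)/\lambda,1\}$. This is a soft count of the singular values above $\lambda$. Our algorithm is given two numbers $3\le k\le\kappa$ such that, for all $x$,
\begin{equation}\label{eq:kappa}
\nu_\mu(\nabla^2f(x))\le k,\qquad
\sum_i\min\Big\{\frac{\sigma_i(\nabla^2f(x))}{\mu},\sqrt{\frac{\sigma_i(\nabla^2f(x))}{\mu}}\Big\}\le\kappa .
\end{equation}
For $\alpha\le1$ we have $\min\{s,1\}\le s^\alpha$, so we may take $k=\max\{3,\ED_\alpha/\mu^\alpha\}$. For $\alpha\in[1/2,1]$ we also have $\min\{s,\sqrt s\}\le s^\alpha$, so we may take $\kappa=k$. For $\alpha<1/2$, monotonicity of $\ell_p$ norms allows $\kappa=k^{1/(2\alpha)}$.

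\begin{theorem}\label{thm:taylor}
Let $f$ have an $H$-Lipschitz Hessian. Let $r>0$ and $K\ge3$, and suppose that $\nu_{Hr}(\nabla^2f(y))\le K$ for every $y$. Fix $x$ and $h\ge\sqrt{\log K}$, and let $z\sim\mathcal N(0,tI_d)$ with $0<t\le r^2/K$. With probability at least $1-\exp(-h^2r^2/(2t))$,
\[
\|\nabla^j(f-f_x)(x+z)\|\le C_0H(hr)^{3-j}\qquad\text{for }j=0,1,2,
\]
where $C_0$ is a universal constant.
\end{theorem}

At $t=r^2/K$ the step $z$ has length about $r\sqrt{d/K}$, which is unbounded as $d$ grows. Theorem~\ref{thm:taylor} says that the Taylor error is that of a step of length $r\sqrt{\log K}$. The reason is the symmetry of third derivatives. The derivative of $\nabla^2f(y)v$ with respect to $y$ equals the derivative of $\nabla^2f$ in the single direction $v$. Up to discretization, the latter is a difference of two Hessians, so it has small effective rank.

\section{Acceleration on Quadratic Minimization}\label{sec:quad}
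Algorithm~1 in Appendix~\ref{app:alg} weights past gradient estimates by the coefficients of $(1-z)^{-\theta}$. The choice $\theta=1$ is gradient descent, and $\theta=2$ is momentum without friction. We take $\theta$ slightly below $2$.

\begin{theorem}\label{thm:quad}
Let $\varphi(u)=\frac12u^\top Qu-y^\top u$ on $\R^n$, with $Q\succeq I$ and $\tr Q^{1/2}\le S$ for some $S\ge3$. Suppose that values of $\varphi$ are available with error at most $\tau$. Started at $u_0$, Algorithm~1 uses $2T=\cO(S\log^4S)$ values and returns a point $u$ with
\[
\E\|\nabla\varphi(u)\|^2\le\tfrac12\|\nabla\varphi(u_0)\|^2+4nT^2\tau^2 .
\]
\end{theorem}

Restarting gives linear convergence. A complexity of this order is stated in \cite{YYFL} for a Heavy-ball method. We do not rely on that statement, and give a separate proof for our method.

\section{Optimal Complexity for Generic Hessian-smooth Functions}\label{sec:main}
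\subsection{Upper Bound}
Each round of Algorithm~2 restricts $f_x$ to a fresh random subspace of dimension $\tO(k)$. There it computes a regularized Newton step and searches for negative curvature. By Theorem~\ref{thm:taylor}, a decrease of the model gives a decrease of $f$. If no decrease is found, the Newton step lands on an SSP.

\begin{theorem}\label{thm:upper}
Suppose that Assumption~\ref{ass} and \eqref{eq:kappa} hold, and let $\delta\in(0,1)$. In every dimension $d$, Algorithm~2 uses at most
\[
C\,N\min\{\kappa,k^2\}\log^{12}(\kappa N/\delta)
\]
function values and returns an $(\epsilon,\sqrt{H\epsilon})$-SSP with probability at least $1-\delta$.
\end{theorem}

We have not optimized the power of the logarithm. The bound through $k^2$ is useful when the spectrum decays very fast. For example, if $\sigma_i(\nabla^2f(x))\le e^{-i}$ for all $x$ and $i$, then $\tO(\epsilon^{-3/2})$ function values suffice. Up to logarithms, this is the number of Hessians that cubic regularization evaluates.

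\subsection{Lower Bound}
\begin{theorem}\label{thm:lower}
Let $\alpha,E>0$ and $D=E/\mu^\alpha$. Suppose that $N\ge C$ and $C\log^2N\le D\le d$. Consider a randomized algorithm that, for every $f$ satisfying Assumption~\ref{ass} and $\ED_\alpha\le E$, returns $x$ with $\|\nabla f(x)\|\le\epsilon$ with probability at least $2/3$. In the worst case it uses at least $cND/\log^2N$ function values.
\end{theorem}

Taking $k=\kappa=D$ in Theorem~\ref{thm:upper} gives our main conclusion.

\begin{corollary}\label{cor}
Let $\alpha\in[1/2,1]$. Under the conditions on $N$, $D$ and $d$ in Theorem~\ref{thm:lower}, the randomized zeroth-order complexity of finding an $(\epsilon,\sqrt{H\epsilon})$-SSP over the class $\ED_\alpha\le E$ is
\[
\tilde\Theta(ND)=\tilde\Theta\big(E\,H^{(1-\alpha)/2}\,\Delta\,\epsilon^{-(3+\alpha)/2}\big).
\]
The same holds if only $\|\nabla f(x)\|\le\epsilon$ is required.
\end{corollary}

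For fixed $E$, $H$ and $\Delta$, the conditions hold for all small $\epsilon$ and all $d\ge E(H\epsilon)^{-\alpha/2}$. The optimal exponent thus moves linearly from $7/4$ at $\alpha=1/2$ to $2$ at $\alpha=1$. Throughout this range, escaping saddle points costs only logarithmic factors.

\section{Conclusion}
For non-convex objectives with Lipschitz Hessians, $\ED_\alpha$ with $\alpha\le1$ replaces the ambient dimension completely. For $\alpha\in[1/2,1]$ it determines the oracle complexity up to logarithms. For $\alpha<1/2$, our results place the exponent of $1/\epsilon$ between $(3+\alpha)/2$ and $\min\{7/4,\,3/2+\alpha\}$, and we do not close this gap.

\begin{thebibliography}{99}\small
\bibitem{AAB} N.~Agarwal, Z.~Allen-Zhu, B.~Bullins, E.~Hazan and T.~Ma. Finding approximate local minima faster than gradient descent. STOC, 2017.
\bibitem{Aki} S.~Akiyama. Revisiting the dimension dependence of zeroth-order optimization under Hessian trace-norm conditions. arXiv:2612.06907, 2026.
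\bibitem{BM} S.~Bubeck and D.~Mikulincer. How to trap a gradient flow. COLT, 2020.
\bibitem{CDHS} Y.~Carmon, J.~Duchi, O.~Hinder and A.~Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.}, 2020.
\bibitem{CST} C.~Cartis, Z.~Shao and E.~Tansley. Random subspace cubic-regularization methods, with applications to low-rank functions. Preprint, 2025.
\bibitem{DS} K.~Davidson and S.~Szarek. Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.
\bibitem{HT} D.~Huang and J.~Tropp. From Poincar\'e inequalities to nonlinear matrix concentration. \emph{Bernoulli}, 2021.
\bibitem{JNJ} C.~Jin, P.~Netrapalli and M.~Jordan. Accelerated gradient descent escapes saddle points faster than gradient descent. COLT, 2018.
\bibitem{Led} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.
\bibitem{MeZO} S.~Malladi et al. Fine-tuning language models with just forward passes. NeurIPS, 2023.
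\bibitem{NP} Y.~Nesterov and B.~Polyak. Cubic regularization of Newton method and its global performance. \emph{Math. Program.}, 2006.
\bibitem{NS} Y.~Nesterov and V.~Spokoiny. Random gradient-free minimization of convex functions. \emph{Found. Comput. Math.}, 2017.
\bibitem{PTJ} Y.~Peng, Z.~Tang and W.~Jia. Lower bounds for smooth nonconvex zeroth-order optimization: the price of determinism under low curvature trace. arXiv:2610.27550, 2026.
\bibitem{Vav} S.~Vavasis. Black-box complexity of local minimization. \emph{SIAM J. Optim.}, 1993.
\bibitem{Yar} D.~Yarotsky. Corner gradient descent. Preprint, 2025.
\bibitem{YYFL} P.~Yue, L.~Yang, C.~Fang and Z.~Lin. Zeroth-order optimization with weak dimension dependency. COLT, 2023. arXiv:2307.05753.
\bibitem{ZG} H.~Zhang and B.~Gu. Faster gradient-free methods for escaping saddle points. ICLR, 2023.
\bibitem{DPZ} L.~Zhang, B.~Li, K.~Thekumparampil, S.~Oh and N.~He. DPZero: private fine-tuning of language models without backpropagation. ICML, 2024.
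\end{thebibliography}

\appendix
\section{Algorithms}\label{app:alg}
\paragraph{Algorithm 1 (fractional momentum).}
The inputs are $S$, a point $u_0\in\R^n$, and approximate values $\tilde\varphi$. Set
\[
\beta=\frac1{\log S},\qquad\theta=2-\beta,\qquad\gamma=\Big(\frac{\beta^2}{128eS}\Big)^{\theta},\qquad T=\lceil2^{14}eS\beta^{-4}\rceil,
\]
and write $(1-z)^{-\theta}=\sum_{j\ge0}w_jz^j$. For $t=0,\dots,T-1$, draw $\xi_t$ uniformly from $\{\pm1\}^n$ and compute
\[
\hat g_t=\frac{\tilde\varphi(u_t+\xi_t)-\tilde\varphi(u_t-\xi_t)}2\,\xi_t,\qquad
u_{t+1}=u_0-\gamma\sum_{s\le t}w_{t-s}\hat g_s .
\]
Return $u_t$ for a uniformly random $t\in\{0,\dots,T-1\}$.

\paragraph{Algorithm 2 (random subspace method).}
Work in normalized units. With a small universal constant $c_1$ and a large universal constant $C_1$, set
\begin{gather*}
\ell=\log(\kappa N/\delta),\qquad r=c_1\ell^{-3/2},\qquad K=k/r,\qquad n=\lceil32K\rceil,\\
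\eta=\frac{r^2}{10^5\kappa^2N},\qquad p=\frac{\delta r^2}{10^4N},\qquad m=\lceil C_1\log(n\kappa/p)\rceil .
\end{gather*}
Start at $x=0$ and repeat the following round.
\begin{enumerate}
\item Draw $G\in\R^{d\times n}$ with independent $\mathcal N(0,1/n)$ entries. Write
\[
q(u)=f_x(x+Gu)-f(x)=b^\top u+\tfrac12u^\top Bu,\qquad Q_\lambda=2I+2B/\lambda .
\]
\item Solve $Q_{1/10}\hat u=-20b$ with residual at most $r/5$. Let $u^\circ$ be the projection of $\hat u$ onto the ball of radius $r/2$, and set $\mathcal U=\{u^\circ\}$.
\item For each $\lambda=2^i/10\le20\kappa^2$ with $i\ge0$, draw a uniform unit vector $y_0$. For $j=1,\dots,m$, solve $Q_\lambda y_j=y_{j-1}$ with residual at most $4^{-m}/m$. If $y_m\ne0$, add the two vectors $\pm ry_m/(2\|y_m\|)$ to $\mathcal U$.
\item Draw $\zeta$ uniformly from the ball of radius $\eta$. If $f(x+G(u+\zeta))\le f(x)-r^2/1000$ for some $u\in\mathcal U$, move $x$ to that point. Otherwise stop and return $x+G(u^\circ+\zeta)$.
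\end{enumerate}
Each solve has a fixed query budget, specified in Appendix~\ref{app:cost}. It is required to succeed only when $Q_\lambda\succeq I$.

\section{Proof of Theorem~\ref{thm:taylor}}
Replacing $f$ by $f(r\,\cdot)/(Hr^3)$, we may assume that $H=r=1$. Write $A(y)=\nabla^2f(y)$ and $P_s\phi(y)=\E\phi(y+\sqrt sZ)$, where $Z\sim\mathcal N(0,I_d)$.

\begin{lemma}\label{lem:diff}
If $M=A(y)-A(y')$, then $\|M\|_*\le6K(1+\|M\|)$ and $\|M\|_F^2\le6K(\|M\|+\|M\|^2)$.
\end{lemma}
\begin{proof}
Split each Hessian spectrally at singular value $1$. The large part has rank at most $K$. The small part has operator norm at most $1$ and trace norm at most $K$. Hence $\|M\|_*\le2K(\|M\|+2)+2K$. Finally, $\|M\|_F^2\le\|M\|\,\|M\|_*$.
\end{proof}

\begin{lemma}\label{lem:hess}
For every $x$ and $0<t\le1/K$, we have $\E\|A(x+\sqrt tZ)-A(x)\|^2\le C\log K$.
\end{lemma}
\begin{proof}
Let $v$ be any unit vector.

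\emph{The mean.} The function $\psi(y)=f(y+v)+f(y-v)-2f(y)$ differs from $v^\top A(y)v$ by at most $1/3$. Lemma~\ref{lem:diff} gives $|\tr\nabla^2\psi|\le24K$. By the heat equation, $|P_t\psi-\psi|\le12Kt\le12$. Therefore
\begin{equation}\label{eq:mean}
\|P_tA(x)-A(x)\|\le13 .
\end{equation}

\emph{Fluctuations in one direction.} Let $0<s\le1/K$ and $\rho=(Ks)^{1/3}\le1$. The map
\[
\phi(y)=\frac{\nabla f(y+\rho v)-\nabla f(y)}{\rho}
\]
is within $\rho/2$ of $A(y)v$. Its Jacobian is $(A(y+\rho v)-A(y))/\rho$, whose squared Frobenius norm is at most $12K/\rho$ by Lemma~\ref{lem:diff}. By (G1),
\[
\Var\big(A(y+\sqrt sZ)v\big)\le24Ks/\rho+\rho^2/2\le25(Ks)^{2/3}.
\]
Since $\partial_iP_sA(y)=s^{-1/2}\E[Z_iA(y+\sqrt sZ)]$, Bessel's inequality bounds $\sum_i\|\partial_iP_sA(y)v\|^2$ by this variance divided by $s$. This holds for every $v$, so for all $y$,
\begin{equation}\label{eq:gamma}
\sum_i\big(\partial_iP_sA(y)\big)^2\preceq\Gamma(s)I,\qquad\Gamma(s)=25K^{2/3}s^{-1/3}.
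\end{equation}

\emph{Fluctuations in operator norm.} Let $W$ be a standard Brownian motion in $\R^d$. Consider the martingale
\[
M_u=P_{t-u}A(x+W_u)-P_tA(x),\qquad0\le u\le t.
\]
It satisfies $dM=\sum_iD_i\,dW^i$ with bounded $D_i=\partial_iP_{t-u}A(x+W_u)$. Put $F_q(u)=\E\tr M_u^{2q}$ for integers $q\ge1$. For symmetric $M,D$ and $0\le j\le2q-2$, the weighted AM--GM inequality in an eigenbasis of $M$ gives $\tr(M^jDM^{2q-2-j}D)\le\tr(M^{2q-2}D^2)$. Hence It\^o's formula and \eqref{eq:gamma} yield
\[
F_q'(u)\le q(2q-1)\,\Gamma(t-u)\,F_{q-1}(u),\qquad q\ge2.
\]
Let $\Lambda(u)=\int_0^u\Gamma(t-s)\,ds\le38$. As $F_1$ is nondecreasing, induction gives $F_q(u)\le q\,(2q-1)!!\,\Lambda(u)^{q-1}F_1(t)$. With $a^2=\E\|M_t\|^2<\infty$, we obtain
\[
a^{2q}\le F_q(t)\le q(76q)^{q-1}F_1(t).
\]
For independent $Y,Y'\sim\mathcal N(x,tI)$, Lemma~\ref{lem:diff} gives
\[
F_1(t)=\tfrac12\E\|A(Y)-A(Y')\|_F^2\le3K(2a+4a^2).
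\]
Thus either $a\le1$ or $a^2\le76q(18Kq)^{1/(q-1)}$. Choose $q=\lceil\log K\rceil+1$ and combine with \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
Let $R(w)=(f-f_x)(x+w)$, and let $a^2=C\log K\ge1$ now denote the bound in Lemma~\ref{lem:hess}. Take $\|w\|\le1$ and $s\le t$. Lemma~\ref{lem:hess} at $x+w$ and Lemma~\ref{lem:diff} give $\E\|\nabla^2R(w+\sqrt sZ)\|_*\le18Ka$. By the heat equation,
\[
|P_tR(w)|\le|R(w)|+9a\le10a.
\]
The Hessian of $P_tR$ is $1$-Lipschitz, so central differences give $\|\nabla P_tR(0)\|\le11a$. Lemma~\ref{lem:diff} also gives $\E\|\nabla^2R(z)\|_F^2\le12Ka^2$. Applying (G1) first to $\nabla R$ and then to $R$, we find
\[
\E\|\nabla R(z)\|^2\le133a^2,\qquad\E R(z)^2\le233a^2 .
\]
By Markov's inequality, the set $\Omega$ on which $|R|$, $\|\nabla R\|$ and $\|\nabla^2R\|$ are all at most $30a$ has probability at least $1/2$. By (G2), $z$ lies within distance $h$ of $\Omega$ except with probability $e^{-h^2/(2t)}$. Expand $R$ at a nearest point of $\Omega$. Since $\nabla^2R$ is $1$-Lipschitz, $h\ge1$ and $a\le Ch$, we obtain $\|\nabla^jR(z)\|\le C_0h^{3-j}$.
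\end{proof}

\section{Proof of Theorem~\ref{thm:quad}}
Let $g_t=\nabla\varphi(u_t)$. Then $\hat g_t=g_t+\chi_t+e_t$, where $\chi_t=(\xi_t\xi_t^\top-I)g_t$ and $\|e_t\|\le\sqrt n\,\tau$. The $\chi_t$ are martingale differences, and $\E(v^\top\chi_t)^2\le2\E\|g_t\|^2$ for every fixed unit vector $v$.

Consider the coordinate along an eigenvector of $Q$ with eigenvalue $\lambda_i\in[1,S^2]$. Put $a=\gamma\lambda_i$ and $\rho_i=a^{1/\theta}$. In generating functions over time, the iteration reads
\begin{equation}\label{eq:transfer}
g(z)=J_i(z)g_0-K_i(z)\big(\chi(z)+e(z)\big),\qquad
J_i=\frac{(1-z)^{\theta-1}}{(1-z)^\theta+az},\quad K_i=\frac{az}{(1-z)^\theta+az}.
\end{equation}
Since $\lambda_i^{1/\theta}\le S^\beta\sqrt{\lambda_i}=e\sqrt{\lambda_i}$, we have
\begin{equation}\label{eq:rho}
\sum_i\rho_i\le\frac{\beta^2}{128},\qquad\rho_i\ge\frac{\beta^2}{128eS}.
\end{equation}

Let $|z|\le1$ and $s=|1-z|$. The argument of $(1-z)^\theta$ is at most $\pi-\pi\beta/2$ in absolute value. Therefore
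\[
|(1-z)^\theta+a|\ge\sin(\pi\beta/4)\,(s^\theta+a)\ge\tfrac\beta2(s^\theta+a).
\]
By weighted AM--GM and \eqref{eq:rho}, $|az-a|=as\le\rho_i(s^\theta+a)\le\frac\beta4(s^\theta+a)$. So the denominator in \eqref{eq:transfer} has modulus at least $\frac\beta4(s^\theta+a)$. Both functions are therefore analytic in the unit disc and continuous on its closure, with
\[
\max\{|K_i(z)|,\ \rho_i|J_i(z)|\}\le\frac4\beta\min\{1,\rho_i/s\}.
\]
As $|1-e^{\mathrm i\omega}|\ge2|\omega|/\pi$ on $[-\pi,\pi]$, the mean of $\min\{1,\rho_i/s\}^2$ over the circle is at most $\rho_i$. Parseval's identity and \eqref{eq:rho} bound the Taylor coefficients:
\[
\sum_{i,t}K_{i,t}^2\le\frac18,\qquad\max_i\sum_tJ_{i,t}^2\le2^{11}eS\beta^{-4}\le\frac T8 .
\]

Let $\Sigma=\sum_{t<T}\E\|g_t\|^2$. In \eqref{eq:transfer}, the errors $e$ contribute a vector of norm at most $T\sqrt n\,\tau$ to each $g_t$. By orthogonality of martingale differences, the remaining terms have total second moment at most $\frac T8\|g_0\|^2+\frac14\Sigma$. Hence
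\[
\Sigma\le\tfrac T4\|g_0\|^2+\tfrac12\Sigma+2nT^3\tau^2 .
\]
Rearranging and dividing by $T$ proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:upper}}
We work in normalized units and set $h^2=2+2\log(r/\eta)\ge\log K$. The quantities $h^2$ and $\log(1/p)$ are $\cO(\ell+\log(1/c_1))$, whereas $n\ge96\ell^{3/2}/c_1$. We may therefore fix $c_1$ so small that
\begin{equation}\label{eq:small}
r\le10^{-3},\qquad C_0h^3r\le10^{-4},\qquad3e^{-n/32}\le p,\qquad|\mathcal U|e^{-n}\le p .
\end{equation}
Every move decreases $f$ by at least $r^2/1000$, so there are at most $1001N/r^2$ rounds. Condition on the start of a round, and write $g=\nabla f(x)$ and $A=\nabla^2f(x)$. Then $b=G^\top g$ and $B=G^\top AG$. From \eqref{eq:kappa}, we have $\nu_r(\nabla^2f)\le K$ and $\|\nabla^2f\|\le\kappa^2$ everywhere. Since $f(x)\le f(0)$, also $\|g\|^2\le2\kappa^2N$.

\subsection{Properties of the Random Subspace}
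\begin{lemma}\label{lem:embed}
With probability at least $1-p$, the following statements hold.
\begin{enumerate}
\item[(i)] $\|b\|\le2\|g\|$, and $\sigma_i(B)\le4\sigma_i(A)+4r$ for all $i$.
\item[(ii)] $\|g+AGu\|\le2\|\nabla q(u)\|+10r\|u\|$ for all $u$.
\item[(iii)] If $B\succeq-I/20$, then $A\succeq-(1/5+16r)I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $A=A_1+A_2$ spectrally at singular value $r$. Then $\operatorname{rank}A_1\le K$, $\|A_2\|\le r$ and $\|A_2\|_*\le Kr$. Let $V$ be the span of $g$ and the range of $A_1$. By (G3), with probability at least $1-p$,
\[
\tfrac12\|w\|\le\|G^\top w\|\le2\|w\|\quad\text{for all }w\in V,\qquad\big\||A_2|^{1/2}G\big\|\le2\sqrt r .
\]
Thus $\|A_2G\|\le2r$ and $\|G^\top A_2G\|\le4r$, and (i) follows. For (ii), use $w=g+A_1Gu\in V$, which satisfies $\|G^\top w\|\le\|\nabla q(u)\|+4r\|u\|$.

For (iii), suppose that $Av=-\sigma v$ with $\|v\|=1$ and $\sigma>r$. Then $v\in V$. There is a vector $u$ with $\|u\|\le2$ such that the projection of $Gu$ onto $V$ is $v$. Hence $-1/5\le u^\top Bu\le-\sigma+16r$.
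\end{proof}

The candidates in $\mathcal U$ depend on $G$, so Theorem~\ref{thm:taylor} does not apply to them directly. The perturbation $\zeta$ handles this dependence.

\begin{lemma}\label{lem:model}
With probability at least $1-p$, every $u\in\mathcal U$ satisfies
\[
\|\nabla^j(f-f_x)(x+G(u+\zeta))\|\le10^{-4}r^{2-j}\qquad\text{for }j=0,1,2.
\]
\end{lemma}
\begin{proof}
Let $\mathcal B(G)$ be the set of $u'$ in the ball of radius $r$ such that one of these bounds fails at $x+Gu'$. For fixed $u'$, the vector $Gu'$ is Gaussian with $t=\|u'\|^2/n\le r^2/n$. By Theorem~\ref{thm:taylor} and \eqref{eq:small}, $\Pr(u'\in\mathcal B(G))\le e^{-nh^2/2}$. The expected volume of $\mathcal B(G)$ is therefore at most this fraction of the volume of the ball. Since $\zeta$ is independent of $(G,\mathcal U)$, each candidate satisfies
\[
\Pr\big(u+\zeta\in\mathcal B(G)\big)\le(r/\eta)^ne^{-nh^2/2}=e^{-n}.
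\]
A union bound and \eqref{eq:small} finish the proof.
\end{proof}

\subsection{Cost of the Subproblems}\label{app:cost}
With $z=Gu$ and $0<s\le1$, the expression
\[
\frac{f(x+sz)-f(x-sz)}{2s}+\frac{f(x+sz)+f(x-sz)-2f(x)}{2s^2}
\]
differs from $q(u)$ by at most $s\|z\|^3/3$. So $\cO(1)$ queries give $q(u)$, and also $u^\top Bu=q(u)+q(-u)$, to any prescribed accuracy.

On the event of Lemma~\ref{lem:embed}, we have $\|B\|\le5\kappa^2$ and $\|b\|+\|B\|\le8\kappa^2N$. If $Q_\lambda\succeq I$, then
\[
\tr Q_\lambda^{1/2}\le\sum_{i\le n}\sqrt{3+80\sigma_i(A)}\le S:=11n+9\kappa .
\]
A round contains $\cO(\ell^2)$ solves. For each of them, start at $0$ and run Algorithm~1 $\cO(\ell)$ times in succession, with a sufficiently small $\tau$. By Theorem~\ref{thm:quad} and Markov's inequality, all solves with $Q_\lambda\succeq I$ succeed except with total probability $p$. A round then costs $\cO(\ell^7S)$ queries.

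Alternatively, $\cO(n^2)$ values of $q$ determine $b$ and $B$ to any prescribed accuracy, after which the solves need no queries. Using the cheaper option in each of the $\cO(N\ell^3)$ rounds gives the stated complexity.

\subsection{Proof of Correctness}
Assume that the events of Lemmas~\ref{lem:embed} and~\ref{lem:model} hold and that the solves succeed. Adding $\zeta$ to a candidate changes $q$ by at most $8\kappa^2N\eta\le10^{-4}r^2$. By Lemma~\ref{lem:model}, the algorithm therefore moves whenever
\begin{equation}\label{eq:decrease}
\min_{u\in\mathcal U}q(u)\le-r^2/640 .
\end{equation}

\emph{Case 1: $\Lambda:=-\lambda_{\min}(B)\ge1/20$.} Step~3 includes a value $\lambda\in[2\Lambda,4\Lambda)$. For this value $Q_\lambda\succeq I$, so $\|y_m-Q_\lambda^{-m}y_0\|\le4^{-m}$. The top eigenvalue $\omega$ of $Q_\lambda^{-1}$ is at least $2/3$. Let $\Pi$ project onto the eigenspaces of $B$ with eigenvalues at least $-\Lambda/2$. On its range, $Q_\lambda^{-1}$ has norm at most $6\omega/7$. Except with probability $p$, the component of $y_0$ along a fixed top eigenvector of $Q_\lambda^{-1}$ has size at least $p/\sqrt n$. In that case $v=y_m/\|y_m\|$ satisfies
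\[
\|\Pi v\|\le\frac{(6\omega/7)^m+4^{-m}}{\omega^mp/\sqrt n-4^{-m}}\le\frac1{40\kappa}
\]
when $C_1$ is large. Hence
\[
v^\top Bv\le-\tfrac\Lambda2(1-\|\Pi v\|^2)+5\kappa^2\|\Pi v\|^2\le-1/80,
\]
and one of $\pm rv/2$ gives \eqref{eq:decrease}.

\emph{Case 2: $B\succeq-I/20$.} Now $Q_{1/10}\succeq I$, so $w=(B+I/10)\hat u+b$ has norm at most $r/100$. Since $B+I/10\succeq0$, every $s\in(0,1]$ satisfies
\[
q(s\hat u)\le\|w\|\,\|s\hat u\|-\|s\hat u\|^2/20 .
\]
If $\|\hat u\|\ge r/2$, this gives $q(u^\circ)\le r^2/200-r^2/80$, and \eqref{eq:decrease} holds.

The algorithm can therefore stop only in Case~2 with $u^\circ=\hat u$. Then $\|\nabla q(u^\circ+\zeta)\|\le2r$. By Lemmas~\ref{lem:embed} and~\ref{lem:model}, the returned point $x'$ satisfies
\[
\|\nabla f(x')\|\le4r+10r^2+10^{-4}r\le1,\qquad
\nabla^2f(x')\succeq-(\tfrac15+16r+10^{-4})I\succeq-I .
\]
Each round fails with probability at most $4p$, and $4p\cdot1001N/r^2\le\delta$.\qed

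\section{Proof of Theorem~\ref{thm:lower}}
The hard function has a clock coordinate $t$ and a sequence of hidden unit vectors, which we call keys. It decreases in $t$ near the current key and increases in $t$ away from it. Information about a key is available only near that key or a neighbor in the sequence. The decrease accumulated by old keys is repeatedly transferred to newer ones, which frees their coordinates for reuse. Auxiliary symbols in this appendix are local to it.

\subsection{Construction}
\emph{Schedule.} Define sequences $\mathsf P_0=(0)$ and $\mathsf P_h=(h,\mathsf P_{h-1},h,\mathsf P_{h-1},h)$. Fix $L\ge1$ and write $\mathsf P_L=(h_1,\dots,h_J)$, where $J=2^{L+2}-3$. Consecutive heights differ by exactly one. Put $w_j=2^{h_j}$. The sum of the $w_j$ over a copy of $\mathsf P_h$ is $(3h+1)2^h$.

For $j<J$, let $\pi(j)$ be the first index after $j$ with height at least $h_j$. If $\pi(i)=j$, then either $i=j-1$, or $i$ is the last earlier index of height $h_j$. Each $j$ thus has at most two preimages. The maximal runs of heights at most $h$ are the copies of $\mathsf P_h$. Hence all iterated preimages of $j$ lie in the copy of $\mathsf P_{h_j}$ that contains $j$.

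\emph{Clock.} Let $\Phi(s)=140\int_0^su^3(1-u)^3du$ on $[0,1]$, extended by $0$ on the left and $1$ on the right. Then $\Phi\in C^3$ and $\min\{\Phi,1-\Phi\}\le\Phi'\le3$. Starting at $t=0$, lay out consecutive intervals $I_j^1,I_j^2,I_j^3,I_j^4$, each of length $w_j$, for $j=1,\dots,J$. Let $s_j^a(t)$ be the rescaled copy of $\Phi$ that rises from $0$ to $1$ on $I_j^a$. With the conventions $s_0^3\equiv1$ and $s^1_{\pi(J)}\equiv0$, define
\begin{gather*}
\theta_j=s_{j-1}^3-s_j^3,\qquad g_j=s_j^2-s_j^4,\qquad M_j=2\int_0^\infty\theta_j+\sum_{\pi(i)=j}M_i,\\
c_j(t)=2\int_0^t\theta_j+s_j^1(t)\sum_{\pi(i)=j}M_i-s_{\pi(j)}^1(t)M_j .
\end{gather*}
For $j\ge2$, the function $c_j$ is zero before $I_{j-1}^3$. It increases to $M_j$ by the end of $I_j^3$, and it returns to zero during $I^1_{\pi(j)}$. Since $\int_0^\infty\theta_j\le7w_j$, the observation about preimages gives
\begin{equation}\label{eq:mass}
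M_j\le14(3h_j+1)2^{h_j}.
\end{equation}

\emph{Keys.} The variable $x$ consists of two blocks in $\R^m$ for each height $h=0,\dots,L$. The indices of height $h$ are assigned to these two blocks alternately. Let $R_h=\sqrt{(h+1)2^h}$, and let $y_j$ be the block assigned to $j$, divided by $R_{h_j}$. Draw independent uniform unit vectors $v_2,\dots,v_J\in\R^m$. Set $\chi_1=\psi_1\equiv1$ and, for $j\ge2$,
\[
\chi_j=1-\Phi\big(4\|y_j-v_j\|-1\big),\qquad\psi_j=1-\Phi\big((\|y_j-v_j\|-\tfrac18)/5\big).
\]
The narrow bump $\chi_j$ equals $1$ within distance $1/4$ of $v_j$ and vanishes beyond distance $1/2$. The wide bump $\psi_j$ has radial slope at most $-c$ at distances in $[1/4,4]$. With $\omega(\rho)=\int_0^\rho\Phi(u-2)\,du$, define
\begin{equation}\label{eq:hard}
F(x,t)=t-\sum_{j\le J}c_j(t)\chi_j-\frac1{100}\sum_{j<J}w_jg_j(t)\big(\chi_j\psi_{j+1}+\chi_{j+1}\psi_j\big)+\sum_{h=0}^L\sum_{a=1}^2R_h\,\omega\Big(\frac{\|x^{h,a}\|}{R_h}\Big),
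\end{equation}
where $x^{h,1}$ and $x^{h,2}$ are the blocks of height $h$.

Key $j$ affects $F$ only from the start of $I_{j-1}^2$ to the end of $I^1_{\pi(j)}$, with no end when $j=J$. If $j<j'<j''$ are consecutive indices of one height, then $\pi(j)\le j'\le j''-1$. So at each time at most one key is present in each block.

\subsection{Properties of the Hard Function}
\begin{lemma}\label{lem:smooth}
The second and third derivatives of $F$ have operator norm at most $C$, and $F(0)-\inf F\le CL2^L$.
\end{lemma}
\begin{proof}
At height $h$, the $a$-th spatial derivatives of the bumps are $\cO(R_h^{-a})$. By \eqref{eq:mass}, their coefficients are $\cO(R_h^2)$. The first time derivatives of these coefficients are $\cO(h+1)=\cO(R_h)$, and the second and third are $\cO(1)$. The term $c_1(t)$ has no spatial dependence and obeys the same derivative bounds. Hence each term of \eqref{eq:hard} has bounded second and third derivatives. At any time, only $\cO(1)$ terms vary with $t$ or couple two blocks. The other terms each involve one block, with at most two terms per block, so their derivatives form bounded block-diagonal tensors.

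We have $F(0)=0$, and $F\ge0$ for $t\le0$. For $t\ge0$, the $c_j$ are nonnegative and sum to $2\int_0^t\sum_j\theta_j\le8(3L+1)2^L$. The terms involving $g_j$ total at most $2^L$.
\end{proof}

\begin{lemma}\label{lem:stationary}
There is a universal $\varepsilon_0>0$ such that $\|\nabla F(x,t)\|\le\varepsilon_0$ implies $\chi_J(x)>0$.
\end{lemma}
\begin{proof}
Suppose that key $j\ge2$ is present. As a function of its block, $F$ is $-a\chi_j-a'\psi_j$ plus the $\omega$ term and a constant, where $a\ge c_j(t)\ge0$ and $a'\ge0$. The gradients of the first two terms are nonnegative multiples of $y_j-v_j$. The gradient of the $\omega$ term is a nonnegative multiple of $y_j$, and it vanishes unless $\|y_j\|\ge2$. These vectors have nonnegative inner products, so each has norm at most $\varepsilon_0$. In particular $\|y_j\|<3$, and
\begin{equation}\label{eq:block}
c_j(t)\min\{\chi_j,1-\chi_j\}\le\varepsilon_0R_{h_j},\qquad a'>C\varepsilon_0R_{h_j}\ \Longrightarrow\ \chi_j=1 .
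\end{equation}

\emph{Case 1: $t\in I_j^3$ with $j<J$.} Here $g_j=1$, $\theta_j+\theta_{j+1}=1$ and
\[
\partial_tF=1-2\theta_j\chi_j-2\theta_{j+1}\chi_{j+1}.
\]
If both narrow bumps are at most $1/4$, then $\partial_tF\ge1/2$. If one exceeds $1/4$, then the other key has $a'\ge w_j/400$. Since $R_{h_j},R_{h_{j+1}}\le Cw_j$, the implication in \eqref{eq:block} forces the other bump to equal $1$ when $\varepsilon_0$ is small. The same argument then forces the first bump to equal $1$. Hence $\partial_tF=-1$.

\emph{Case 2: $t\in I_{j-1}^4\cup I_j^1\cup I_j^2$, where $I_0^4=(-\infty,0]$.} Up to an error of at most $0.06$ from the terms involving $g$,
\[
\partial_tF=1-2\chi_j-(s_j^1)'\sum_{\pi(i)=j}M_i(\chi_j-\chi_i).
\]
For $j=1$ the right side is $-1$. For $j\ge2$ we have $c_j(t)\ge w_{j-1}\ge w_j/2$. So \eqref{eq:block} gives $\min\{\chi_j,1-\chi_j\}\le C\varepsilon_0/(h_j+1)$. By \eqref{eq:mass}, $(s_j^1)'\sum_{\pi(i)=j}M_i\le C(h_j+1)$. Also $\chi_j-1\le\chi_j-\chi_i\le\chi_j$. It follows that $\partial_tF\ge0.94-C\varepsilon_0$ if $\chi_j\le1/2$, and $\partial_tF\le-0.94+C\varepsilon_0$ otherwise.

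Both cases are impossible for small $\varepsilon_0$. Thus $t$ lies in or after $I_J^3$. There $\partial_tF=1-2\theta_J\chi_J$, which forces $\chi_J>0$.
\end{proof}

\begin{lemma}\label{lem:queries}
Let $m\ge CL$ and $q=\lfloor m/100\rfloor$. An algorithm that makes fewer than $(J-1)q$ queries to $F$ returns a point with $\chi_J>0$ with probability at most $1/3$.
\end{lemma}
\begin{proof}
Fix the algorithm's randomness and count its output as a query. Group the queries into phases $i=1,\dots,J-1$ of $q$ queries each. Consider an idealized oracle that, in phase $i$, evaluates \eqref{eq:hard} with $\chi_j$ replaced by $0$ for all $j>i$. Its answer is determined by the query, the keys $v_2,\dots,v_i$, and the single number $\langle y_{i+1},v_{i+1}\rangle$.

Run the algorithm with this oracle. For $j>i$, let $V_{ij}$ be the span of the vectors $y_j$ queried in phase $i$. If $j>i+1$, this space is independent of $v_j$. If $j=i+1$, it depends on $v_j$ only through adaptively chosen inner products with its own spanning vectors. In either case, orthonormalize the spanning vectors in order and complete them to $q$ vectors. By rotational invariance, the inner products of $v_j$ with these vectors are distributed as the first $q$ coordinates of a uniform unit vector. Concentration on the sphere gives
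\[
\Pr\big(\operatorname{dist}(v_j,V_{ij})<1/2\big)\le e^{-cm}.
\]
Except with probability $J^2e^{-cm}\le1/3$, no query in any phase $i$ has $\chi_j>0$ for an index $j>i$. On that event the idealized and true runs coincide, and the output has $\chi_J=0$.
\end{proof}

\subsection{Proof of Main Result}
Work in normalized units and let $f=(s/\varepsilon_0)F(\cdot/s)$ for a large universal constant $s$. By Lemma~\ref{lem:smooth}, $\|\nabla^2f\|\le1$, the Hessian is $1$-Lipschitz, and $f(0)-\inf f\le C_2L2^L$ for a universal $C_2$. Moreover, $\|\nabla f\|\le1$ corresponds to $\|\nabla F\|\le\varepsilon_0$.

Let $L$ be the largest integer with $C_2L2^L\le N$, and let $m=\lfloor(D-1)/(2L+2)\rfloor$. The hypotheses of Theorem~\ref{thm:lower} ensure that $L\ge1$ and $m\ge CL$. The function $f$ depends on at most $D\le d$ coordinates, and we extend it to $\R^d$ by ignoring the others. In the original units its Hessian has norm at most $\mu$ and rank at most $D$. Hence $\ED_\alpha\le D\mu^\alpha=E$ for every choice of keys. By Lemmas~\ref{lem:stationary} and~\ref{lem:queries}, success with probability $2/3$ requires at least
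\[
(J-1)\lfloor m/100\rfloor\ge cND/\log^2N
\]
queries.\qed

\end{document}
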